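\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{{\mathbb S^{d-1}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Av}{\operatorname{Av}}

\title[Inverse scattering by rough random potentials]{H\"older--logarithmic stability for inverse scattering by rough random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the micro-correlation strength of a Gaussian potential in the Schr\"odinger equation from the backscattering data of one realization. The potential is microlocally isotropic of order $-m$ in dimension $d=2$ or $3$. We allow every $m>d-2$, which is the whole range in which the equation has an $H^1$ formulation. For the direct problem, we prove that the Born series converges at high frequencies and that its leading term dominates the backscattered field. For the inverse problem, we show that correlation data of accuracy $\varepsilon$ at frequencies of order $K$ determine the strength up to an error $\varepsilon^{c}+(K+|\ln\varepsilon|)^{-c}$, outside an event of probability $e^{-K^\kappa}$. The second term is optimal up to its exponent. The proofs use the noncommutative Khintchine inequality, Gaussian concentration and analytic continuation.
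\end{abstract}

\maketitle

\section{Introduction}

Waves crossing a medium with a fine and irregular structure are often modelled by a Schr\"odinger equation with a random potential. If the medium does not change during the experiment, only one realization is observed. The task is then to infer a statistical parameter, such as the local size of the fluctuations, from the waves scattered by that realization.

For deterministic media, scattering data at one frequency give logarithmic stability \cite{HH}. Mandache \cite{Man} showed, for the corresponding boundary value problem, that the logarithm cannot be avoided. Stability improves when a band of frequencies is available; see \cite{CIL} for sources and \cite{QXZ} for potentials.

Microlocally isotropic potentials, whose covariance has principal symbol $h(x)|\xi|^{-m}$, were introduced by Lassas, P\"aiv\"arinta and Saksman \cite{LPS}. They recovered $h$ in two dimensions from the near field of a single realization. Caro, Helin and Lassas \cite{CHL} treated the direct problem for $m>d-1$ and recovered $h$ from far-field backscattering when $d=m=3$. An additional random source was allowed in \cite{LLM}. Polyharmonic equations were studied in \cite{LLWY}, where the two-dimensional far-field problem for second order equations is noted to be open. For recent work on random sources and on other random coefficients, see \cite{MH,Car}.

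The closest result to ours is the stability theorem of Wang, Xu and Zhao \cite[Theorem 2.1]{WXZ}. For $d=3$ and $14/5<m<4$, it states that
\begin{equation}\label{old}
\|h_1-h_2\|_{L^2}^2\lesssim\Big|\ln\Big(C\varepsilon^2+\frac{M_0+K_0^{3+4\alpha}}{(K\ln|\ln\varepsilon|)^{\beta_1}}\Big)\Big|^{-\beta_2}
\end{equation}
with probability at least $1-M_0^{-1}-K^{-a}-K_0^{-1/2}$. Here $\varepsilon$ measures the discrepancy of the correlation data over the bands $[k,2k]$ with $K_0<k\le K$. The bound is logarithmic in $K$, and for fixed $K$ it is triple logarithmic in $\varepsilon$.

In this paper we prove, from the same data, that
\[
\|h_1-h_2\|_{L^2}\lesssim\varepsilon^{c}+(K+|\ln\varepsilon|)^{-c}
\]
with probability at least $1-2e^{-K^\kappa}$, for $d=2,3$ and all $m>d-2$. We also prove that the last term is necessary up to its exponent. For the full nonlinear problem we know of no earlier uniqueness result when $d=3$ and $m\le2$, or for far-field data when $d=2$.

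The proof has three ingredients. First, we bound the Birman--Schwinger operator as a Gaussian series of operators, instead of through a Sobolev norm of the potential. The noncommutative Khintchine inequality was used in this way for the Dyson series by Black, Drogin and Hern\'andez \cite{BDH}; earlier bounds with the same cancellation are in \cite{Bou,CM}. We combine it with a truncated fundamental solution, as in \cite{Vai}, and with weighted spaces modelled on those of \cite{HT}. Second, we use the frequency averages of \cite{CHL} at large frequency lags. The data contain only lags below $1/2$, so we reach large lags by multiplying phases, as in the Knox--Thompson method of speckle imaging \cite{KT}. A small-ball estimate makes this step stable. Third, we continue the far field itself, up to a constant phase, rather than its correlation. This allows us to work in a quadrant, in the spirit of \cite{CIL}, instead of the strip used in \cite{WXZ}. The lower bound adapts the entropy argument of \cite{Man}.

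Section \ref{s2} sets up the problem and states the results. Section \ref{s3} treats the direct problem. In Section \ref{s4} we analyze the terms of the Born series and prove the stability estimate and the lower bound.

\section{Problem formulation and main results}\label{s2}

Let $d\in\{2,3\}$, and let $D\subset\R^d$ be a domain whose closure lies in the ball $B_R$. For $k>0$ and $\theta\in\Sp$ we look for $u\in H^1_{loc}(\R^d)$ such that
\begin{equation}\label{DSP}
\begin{cases}
(\Delta+k^2+V)u=0,\qquad u=e^{ik\theta\cdot x}+u^{sc},\\
|x|^{(d-1)/2}(\partial_{|x|}-ik)u^{sc}\to0\quad\text{as }|x|\to\infty.
\end{cases}
\end{equation}
The product $Vu$ is defined in Section \ref{s3}. The far-field pattern is normalized by
\[
u^{sc}(x)=k^{(d-3)/2}|x|^{-(d-1)/2}e^{ik|x|}\big(u^\infty(\hat x,\theta,k)+o(1)\big),\qquad \hat x=x/|x|.
\]
We write $\hat\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)\dd x$, $\la\xi\ra=(1+|\xi|^2)^{1/2}$ and $e_\zeta(x)=e^{i\zeta\cdot x}$. The pairing $\la\cdot,\cdot\ra$ is bilinear. Let $(\Omega,\mathcal A,\mathbb P)$ be a complete probability space.

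\begin{Def}[\cite{LPS,CHL}]
Let $V$ be a real centered Gaussian random distribution, almost surely supported in $D$. Define $C_V$ by $\la C_V\phi,\psi\ra=\E[\la V,\phi\ra\la V,\psi\ra]$. We call $V$ \emph{microlocally isotropic of order $-m$} if $C_V$ is a classical pseudodifferential operator with principal symbol $h(x)|\xi|^{-m}$, where $0\le h\in C_0^\infty(D)$. The function $h$ is its \emph{micro-correlation strength}.
\end{Def}

The full symbol $c_V(x,\xi)=e^{-ix\cdot\xi}(C_Ve_\xi)(x)$ vanishes for $x\notin\overline D$. Fix $m>d-2$ and $r,M>0$. Put $q=2$ if $d=3$ and $m\le5/2$, and $q=1$ otherwise. Let $\mathcal V$ be the class of microlocally isotropic fields of order $-m$ that satisfy
\begin{equation}\label{class}
\begin{gathered}
\|c_V(\cdot,\xi)\|_{C^q}\le M\la\xi\ra^{-m},\qquad \|h\|_{H^r}\le M,\\
\big|c_V(x,\xi)-h(x)|\xi|^{-m}\big|\le M|\xi|^{-m-1}\quad\text{for }|\xi|\ge1.
\end{gathered}
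\end{equation}
These bounds imply $h\le M$. Every microlocally isotropic field of order $-m$ belongs to $\mathcal V$ for some $M$.

\medskip
\noindent\emph{Inverse problem.} Determine $h$ from the backscattering data $u^\infty(-\theta,\theta,k)$ of one realization, for $\theta\in\Sp$ and $k$ in a bounded band.
\medskip

Let $V_1,V_2\in\mathcal V$ have strengths $h_1,h_2$, and let $u^\infty_{(j)}$ be the far field of a realization $V_j(\omega_j)$. Following \cite{WXZ}, put
\begin{align*}
U(s,\theta,\tau)&=\overline{u^\infty_{(1)}(-\theta,\theta,s+\tau)}\,u^\infty_{(1)}(-\theta,\theta,s)\\
&\quad-\overline{u^\infty_{(2)}(-\theta,\theta,s+\tau)}\,u^\infty_{(2)}(-\theta,\theta,s),\\
\mathcal E_K^2&=\sup_{0<\tau<1/2}\frac1K\int_K^{2K}\int_\Sp|s^mU(s,\theta,\tau)|^2\dd\theta\dd s.
\end{align*}
Fix exponents
\[
0<\gamma<\min\{1/2,\,m-d+2\},\qquad \beta=\frac r{2r+d+1}.
\]
Throughout the paper, the constants $C,c,\kappa,K_*$ and those implicit in $\lesssim$ and $O(\cdot)$ depend only on $d,m,r,\gamma,D,M$.

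\begin{Thm}\label{main}
There are $K_*,\kappa,C>0$ with the following property. For each $V\in\mathcal V$ there are events $\Omega_K(V)$, increasing in $K\ge K_*$, such that
\[
\mathbb P(\Omega_K(V))\ge1-e^{-K^\kappa},
\]
and on $\Omega_K(V)$ problem \eqref{DSP} is uniquely solvable for all $k\ge K$ and $\theta\in\Sp$. If $V_1,V_2\in\mathcal V$, $\omega_j\in\Omega_K(V_j)$ and $\mathcal E_K\le\varepsilon$ for some $\varepsilon\in(0,1)$, then
\begin{equation}\label{stab}
\|h_1-h_2\|_{L^2(\R^d)}\le C\Big(\varepsilon^{\beta/3}+\big(K+|\ln\varepsilon|^{1/4}\big)^{-\gamma\beta/2}\Big).
\end{equation}
\end{Thm}

\begin{Rem}
Take $\omega_1=\omega_2$. Then \eqref{stab} holds with probability at least $1-2e^{-K^\kappa}$, whatever the joint law of $V_1$ and $V_2$. Almost surely it holds for all sufficiently large $K$, and for such $K$ the equality $\mathcal E_K=0$ implies $h_1=h_2$.

In the range of \eqref{old} we have $q=1$, and \eqref{class} consists of the a priori bounds of \cite{WXZ} without their moment condition on $V$. Moreover, $\mathcal E_K$ is only the top band of the discrepancy used there. Thus Theorem \ref{main} assumes less than \cite[Theorem 2.1]{WXZ}.
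\end{Rem}

\begin{Rem}
The condition $m>d-2$ is necessary for the $H^1$ formulation. If $m\le d-2$ and $h\ne0$, then $\E|\hat V(\xi)|^2\sim|\xi|^{-m}\int h$, so $\E\|V\|_{H^{-1}}^2=\infty$. By the zero--one law and Fernique's theorem \cite{Bog}, $V\notin H^{-1}$ almost surely. Hence multiplication by $V$ does not map $H^1$ to $H^{-1}$.
\end{Rem}

The last term of \eqref{stab} cannot be removed by discarding more realizations.

\begin{Thm}\label{lower}
Assume that $\Omega$ carries a white noise on $\R^d$. There are $b,c>0$ with the following property. Let $K\ge K_*$ and $\varepsilon\in(0,1)$, and for each $V\in\mathcal V$ let $E(V)$ be any event of probability at least $1/2$. Then there are $V_1,V_2\in\mathcal V$ and $\omega_j\in E(V_j)\cap\Omega_K(V_j)$ such that
\[
\mathcal E_K\le\varepsilon\qquad\text{and}\qquad\|h_1-h_2\|_{L^2(\R^d)}\ge c\,(K+|\ln\varepsilon|)^{-b}.
\]
\end{Thm}

Theorem \ref{lower} concerns estimates in which each good event depends on one field only, as in Theorem \ref{main} or in an error bound for a reconstruction method. We do not claim that the exponents in \eqref{stab} are optimal.

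\section{The direct problem}\label{s3}

We write $\|\cdot\|$ for the norm of $L^2(\R^d)$ and for operator norms on it, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. A function of $\xi$ acts as a Fourier multiplier. We assume $K\ge K_*\ge4$ and enlarge $K_*$ when needed.

An event is called \emph{$k$-typical} if its complement has probability at most $Ce^{-k^\kappa}$. We use two elementary facts.
\begin{itemize}
\item[(P1)] Suppose $\|X\|_p\lesssim p^2y$ for all $p\ge4+\ln k$. Then for each fixed $\delta>0$ the event $|X|\le k^\delta y$ is $k$-typical. This is Markov's inequality with $p=k^{\delta/3}$.
\item[(P2)] Suppose that for each $k\in\{K,K+1,\dots\}$ we have $k^{O(1)}$ events that are $k$-typical with uniform constants. Then the intersection of all of them is $K$-typical, with a smaller $\kappa$.
\end{itemize}

We begin with the covariance. By the definition of $c_V$,
\begin{equation}\label{cov}
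\mathcal K(\eta,\xi):=\E\big[\hat V(\eta)\overline{\hat V(\xi)}\big]=\int e^{-i(\eta-\xi)\cdot x}c_V(x,\xi)\dd x.
\end{equation}
One integration by parts and the Hermitian symmetry of $\mathcal K$ give
\begin{equation}\label{cov2}
|\mathcal K(\eta,\xi)|\lesssim\la\eta-\xi\ra^{-1}\min\{\la\xi\ra^{-m},\la\eta\ra^{-m}\}.
\end{equation}
In particular $\E\|V\|_{H^{-1}}^2\lesssim1$, because $m>d-2$. So $V$ is a Gaussian vector in the Hilbert space $\mathcal H$ of real elements of $H^{-1}$ supported in $\overline D$.

\begin{Le}\label{Lcov}
There are $\nu\in(0,1)$ and $\mu$ such that
\begin{equation}\label{munu}
m_0:=d-2+\nu\le\mu<m,\qquad \frac\mu2+\nu>\frac m2+\gamma,
\end{equation}
and, for all $V\in\mathcal V$ and $\phi\in H^1$,
\begin{equation}\label{var}
\E|\la V,\phi\ra|^2\lesssim\|\phi\|_{H^{-\mu/2}}^2.
\end{equation}
\end{Le}

\begin{proof}
For $N=1,2,4,\dots$ let $I_N=\{N\le\la\xi\ra<2N\}$. Since $\|c_V(\cdot,\xi)\|_{H^q}\lesssim\la\xi\ra^{-m}$, formula \eqref{cov} and the Cauchy--Schwarz inequality give
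\[
\sup_{\xi\in I_N}\int_{I_N}|\mathcal K(\eta,\xi)|\dd\eta\lesssim N^{-m}\Big(\int_{|y|\le4N}\la y\ra^{-2q}\dd y\Big)^{1/2}\lesssim N^{-m+(d/2-q)_+}\ln(2N).
\]
By Schur's test, the right side bounds $\E|\la V,\phi\ra|^2/\|\phi\|^2$ when $\hat\phi$ is supported in $I_N$. Summing over $N$ with the triangle inequality in $L^2(\Omega)$, we obtain \eqref{var} for every $\mu<m-(d/2-q)_+$.

If $d=3$ and $m>5/2$, take $\mu=m-3/5$ and $\nu=9/10$. In the other cases $(d/2-q)_+=0$, and we take $\gamma<\nu<\min\{1,m-d+2\}$ and $\mu$ close to $m$.
\end{proof}

We fix these exponents and put $a=(\mu-m_0)/2\ge0$. For $k\ge2$ define
\[
w_k(\xi)=(k+|\xi|)\big(1+\big||\xi|-k\big|\big),\qquad A_k=w_k^{-1/2},\qquad J_k=k^{-\nu}\ln k.
\]
Then $k\le w_k\lesssim k^2+|\xi|^2$, and $w_k\le4w_{k'}$ if $|k-k'|\le1$. For fixed $k$, the multiplier $A_k$ is an isomorphism from $H^{-1}$ to $L^2$ and from $L^2$ to $H^1$. We also have
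\begin{equation}\label{wint}
\int w_k^{-2}\dd\xi\lesssim1,\qquad \sup_{\eta}\int\frac{\la\xi-\eta\ra^{-m_0}}{w_k(\xi)}\dd\xi\lesssim J_k.
\end{equation}
The first bound follows in polar coordinates from $d\le3$. For the second, note that $|t\vartheta-\eta|\ge\frac t2\big|\vartheta-\eta/|\eta|\big|$ for $\vartheta\in\Sp$, and that $m_0<d-1$. Hence $\int_\Sp\la t\vartheta-\eta\ra^{-m_0}\dd\vartheta\lesssim t^{-m_0}$, and the integral is at most
\[
C\int_0^\infty\frac{t^{1-\nu}\dd t}{(k+t)(1+|t-k|)}\lesssim J_k.
\]

Let $\Phi_k$ be the outgoing fundamental solution of $-\Delta-k^2$. Thus $\Phi_k=e^{ik|x|}/(4\pi|x|)$ for $d=3$ and $\Phi_k=\frac i4H_0^{(1)}(k|x|)$ for $d=2$. Fix a radial $\chi\in C_0^\infty$ equal to $1$ on $B_{2R+1}$, and a function $\chi_0\in C_0^\infty(B_{R+1})$ equal to $1$ on $B_R$. Let $G_k$ be convolution with $\chi\Phi_k$, and let $g_k=\widehat{\chi\Phi_k}$ be its symbol. If $\varphi$ is supported in $\overline D$, then $G_k\varphi=\Phi_k*\varphi$ on $B_{R+1}$.

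\begin{Le}\label{Lfree}
There is $C_0$ such that $|g_k|\le C_0/w_{|k|}$ whenever $\Re k\ge2$ and $\Im k\ge-1$.
\end{Le}

\begin{proof}
Write $\Phi_k=e^{ikt}\phi_k(t)$ with $t=|x|$. Then
\[
|\phi_k^{(j)}(t)|\lesssim|k|^{(d-3)/2}t^{-(d-1)/2-j}\qquad(t>0,\ j\le2).
\]
For $d=2$ this follows from Hankel's formula
\[
H_0^{(1)}(y)=\frac{\sqrt2\,e^{i(y-\pi/4)}}{\pi\sqrt y}\int_0^\infty e^{-v}v^{-1/2}\Big(1+\frac{iv}{2y}\Big)^{-1/2}\dd v,\qquad-\frac\pi4\le\arg y\le\frac\pi2.
\]
Also $|e^{ikt}|\lesssim1$ on the support of $\chi$, and $|\int_\Sp e^{-it\xi\cdot\vartheta}\dd\vartheta|\lesssim(t|\xi|)^{-(d-1)/2}$. Therefore
\begin{equation}\label{g1}
|g_k(\xi)|\lesssim|k|^{-1}\qquad\text{for }|\xi|\ge|k|/2.
\end{equation}

Next, $(-\Delta-k^2)(\chi\Phi_k)=\delta_0-e^{ikt}b_k(t)$, where $b_k$ is supported in a fixed annulus and $|b_k|+|b_k'|\lesssim|k|^{(d-1)/2}$. The Fourier transform of $e^{ikt}b_k(t)$ is $O(1)$. For $|\xi|\ge|k|/2$ this follows from the bound on the spherical integral. For $|\xi|\le|k|/2$ it follows from one integration by parts in $t$, since $|k-\xi\cdot\vartheta|\ge|k|/2$ and $d\le3$. Thus $|g_k(\xi)|\lesssim\big||\xi|^2-k^2\big|^{-1}$.

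Since $\Re k>0$, we have $\big||\xi|^2-k^2\big|\ge\big||\xi|-|k|\big|\max\{|\xi|,|k|\}$. This proves the lemma when $\big||\xi|-|k|\big|\ge1$, and \eqref{g1} covers the remaining case.
\end{proof}

We use the noncommutative Khintchine inequality \cite{LP,Buc}, \cite[Section 9.8]{Pis2} in the following form. Let $\zeta_n$ be independent standard Gaussian variables, and let $X_n$ be finitely many operators in the Schatten class $S_p$, $p\ge2$. Then, with an absolute constant $C$,
\begin{equation}\label{NCK}
\Big(\E\Big\|\sum_n\zeta_nX_n\Big\|_{S_p}^p\Big)^{1/p}\le C\sqrt p\,\max\Big\{\Big\|\sum_nX_n^*X_n\Big\|_{S_{p/2}},\Big\|\sum_nX_nX_n^*\Big\|_{S_{p/2}}\Big\}^{1/2}.
\end{equation}

\begin{Le}\label{Lop}
Let $k\ge2$, and let $\rho=1$ or $\rho(\xi)=\la\xi-\xi_0\ra^{\pm a}$ with $\xi_0\in\R^d$. Define $\mathcal B_{k,\rho}=\rho A_kVA_k\rho^{-1}$ on $L^2$ functions with compactly supported Fourier transform. Almost surely it extends to a bounded operator on $L^2$, and, uniformly in $\xi_0$,
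\[
\big\|\,\|\mathcal B_{k,\rho}\|\,\big\|_p\lesssim\sqrt{p\,J_k/k}\qquad\text{for }p\ge4+\ln k.
\]
\end{Le}

\begin{proof}
For smooth $u$ we have $\widehat{Vu}(\xi)=\la V,e_{-\xi}\chi_0u\ra$. Peetre's inequality gives $\rho(\xi)\lesssim\rho(\eta)\la\xi-\eta\ra^a$. By \eqref{var} and \eqref{wint},
\[
\E\|\rho A_kVu\|^2\lesssim\iint\frac{\rho(\xi)^2\la\xi-\eta\ra^{-\mu}}{w_k(\xi)}|\widehat{\chi_0u}(\eta)|^2\dd\eta\dd\xi\lesssim J_k\|\rho(\chi_0u)\|^2.
\]
Let $V=\sum_n\zeta_n\psi_n$ be the Karhunen--Lo\`eve expansion, which converges almost surely in $\mathcal H$. Put $X_n=\rho A_k\psi_nA_k\rho^{-1}$. The last estimate says that
\[
\sum_nX_n^*X_n\le CJ_k\,Z^*Z,\qquad Z=\rho\chi_0\rho^{-1}A_k.
\]

On the Fourier side the kernel of $Z$ is bounded by $C\la\xi-\eta\ra^{-4}w_k(\eta)^{-1/2}$. Hence $\|Z^*Z\|\lesssim1/k$, and the kernel of $Z^*Z$ is bounded by
\[
Cw_k(\xi)^{-1/2}\la\xi-\eta\ra^{-4}w_k(\eta)^{-1/2}.
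\]
So $\|Z^*Z\|_{S_2}^2\lesssim\int w_k^{-2}\lesssim1$. For $p\ge4+\ln k$ it follows that
\[
\Big\|\sum_nX_n^*X_n\Big\|_{S_{p/2}}\lesssim J_k\|Z^*Z\|^{1-4/p}\|Z^*Z\|_{S_2}^{4/p}\lesssim J_kk^{-1+4/p}\lesssim J_k/k.
\]
The adjoint $X_n^*$ has the same form as $X_n$, with $1/\rho$ in place of $\rho$. So the same bound holds for $\sum_nX_nX_n^*$.

Now \eqref{NCK} gives the asserted estimate for every partial sum of $\sum_n\zeta_nX_n$. Almost surely, the matrix elements of these partial sums between functions with compactly supported Fourier transform converge to those of $\mathcal B_{k,\rho}$. Fatou's lemma completes the proof.
\end{proof}

Write $\mathcal B_k=\mathcal B_{k,1}$. When $\mathcal B_k$ is bounded, multiplication by $V$ extends to a bounded map from $H^1$ to $H^{-1}$. For $u\in H^1_{loc}$ we set $Vu=V(\chi_0u)$, which is supported in $\overline D$. This gives the meaning of \eqref{DSP}. Let
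\[
\Pi_K=\{k\in\C:\Re k>K-1,\ \Im k>-1\},\qquad L=2R+2.
\]

\begin{Thm}\label{direct}
The event
\[
\Omega_K^0=\{\|\mathcal B_k\|\le1/(2C_0)\text{ for all real }k\ge K-1\}
\]
is $K$-typical. On this event the series
\[
F(k,\zeta)=\sum_{j\ge0}F_j(k,\zeta),\qquad F_j(k,\zeta)=\big\la(VG_k)^jVe_\zeta,\chi_0e_\zeta\big\ra,
\]
defines a holomorphic function on $\Pi_K\times\C^d$, and
\begin{equation}\label{Fbound}
\sum_{j\ge0}|F_j(k,\zeta)|\lesssim(|k|^2+|\zeta|^2)e^{L|\Im\zeta|}.
\end{equation}
Moreover, \eqref{DSP} has a unique solution for every $k\ge K$ and $\theta\in\Sp$, and
\[
u^\infty(-\theta,\theta,k)=c_dF(k,k\theta),\qquad c_3=\frac1{4\pi},\quad c_2=\frac{e^{i\pi/4}}{\sqrt{8\pi}}.
\]
\end{Thm}

\begin{proof}
We have $\|\mathcal B_k\|\le4\|\mathcal B_{k'}\|$ for $|k-k'|\le1$. So the first assertion follows from Lemma \ref{Lop}, (P1) and (P2).

For $k\in\Pi_K$ put $A=A_{|k|}$ and $\mathcal B=\mathcal B_{|k|}$. By Lemma \ref{Lfree}, $G_k=AQA$ for a multiplier $Q$ with $\|Q\|\le C_0$. Hence $\|\mathcal BQ\|\le1/2$ on $\Omega_K^0$. With $v=A^{-1}(\chi_0e_\zeta)$ we have
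\[
F_j=\la(\mathcal BQ)^j\mathcal Bv,v\ra,\qquad\|v\|^2\lesssim(|k|^2+|\zeta|^2)e^{L|\Im\zeta|}.
\]
This proves \eqref{Fbound} and the locally uniform convergence of the series. Each $F_j$ is holomorphic, because $G_k:H^{-1}\to H^1$ is holomorphic in $k$.

Let $k\ge K$ be real. If $u$ solves \eqref{DSP} and $\varphi=Vu$, then $u^{sc}-\Phi_k*\varphi$ is an entire radiating solution of the Helmholtz equation, so it vanishes \cite{CK}. Hence
\begin{equation}\label{LS}
\varphi=Ve_{k\theta}+VG_k\varphi.
\end{equation}
Conversely, a solution $\varphi\in H^{-1}$ of \eqref{LS} is supported in $\overline D$, and $e_{k\theta}+\Phi_k*\varphi$ solves \eqref{DSP}. Equation \eqref{LS} reads $(I-\mathcal BQ)A\varphi=AVe_{k\theta}$. Its unique solution is $\varphi=\sum_j(VG_k)^jVe_{k\theta}$. Finally, the asymptotics of $\Phi_k$ give $u^\infty(\hat x,\theta,k)=c_d\la\varphi,e_{-k\hat x}\ra$.
\end{proof}

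\section{Stability of the inverse problem}\label{s4}

We normalize the backscattering data and their zeroth order term by
\[
f(s,\theta)=(2s)^{m/2}F(s,s\theta),\qquad z(s,\theta)=(2s)^{m/2}F_0(s,s\theta)=(2s)^{m/2}\hat V(-2s\theta).
\]
We often omit $\theta$. On $\Omega_K^0$, \eqref{Fbound} and Cauchy's estimates give
\begin{equation}\label{Lip}
|f|+|z|+|\nabla_{s,\theta}f|+|\nabla_{s,\theta}z|\lesssim s^{m/2+3}\qquad(s\ge K).
\end{equation}

We need the following inequality of Maurey and Pisier \cite[Theorem 2.2]{Pis1}. Let $Y:\mathcal H\to\C$ be a $C^1$ function whose derivative $\mathrm dY$ grows at most polynomially, and let $V'$ be an independent copy of $V$. Then
\begin{equation}\label{MP}
\|Y(V)-\E Y(V)\|_p\le\frac\pi2\|\mathrm dY(V)V'\|_p\qquad(p\ge1).
\end{equation}
We also use that a centered Gaussian variable, real or complex, satisfies $\|X\|_p\lesssim\sqrt p\,\|X\|_2$.

\subsection{The zeroth order term of the Born series}

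Let $H=\int h$, so that $0\le H\lesssim1$. By \eqref{class}, \eqref{cov} and \eqref{cov2}, whenever $s$, $s'$ and $s+\tau$ lie in $[\lambda,2\lambda]$ and $\tau\ge0$,
\begin{equation}\label{zcov}
\E[z(s)\overline{z(s+\tau)}]=\hat h(2\tau\theta)+O\Big(\frac{1+\tau}\lambda\Big),\qquad|\E[z(s)\overline{z(s')}]|\lesssim\la s-s'\ra^{-1}.
\end{equation}
The next lemma is a quantitative form of the ergodicity used in \cite{CHL,WXZ}.

\begin{Le}\label{Lconc}
Let $\Psi:\C^2\to\C$ be $C^1$ in the real sense, with $|\nabla\Psi(y)|\le\Lambda(1+|y|)^3$. Let $I$ be an interval such that $I$ and $I+\tau$ lie in $[\lambda,2\lambda]$, and put
\[
Y=\frac1\lambda\int_I\Psi(z(s),z(s+\tau))\dd s.
\]
Then the event $|Y-\E Y|\le\Lambda\lambda^{-\gamma}$ is $\lambda$-typical, uniformly in $\Psi,I,\tau,\theta$.
\end{Le}

\begin{proof}
Let $z'$ be the process built from $V'$. By the chain rule,
\[
\mathrm dY(V)V'=\frac1\lambda\int_\lambda^{2\lambda}\big(\phi_1(s)z'(s)+\phi_2(s)\overline{z'(s)}\big)\dd s,
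\]
where $\phi_1,\phi_2$ depend only on $V$ and
\[
\int_\lambda^{2\lambda}|\phi_j|^2\dd s\lesssim\Lambda^2\int_\lambda^{2\lambda}(1+|z|)^6\dd s.
\]
Given $V$, the variable $\mathrm dY(V)V'$ is Gaussian. By \eqref{zcov} and Schur's test, its variance is at most $C\Lambda^2\lambda^{-2}\ln\lambda\int_\lambda^{2\lambda}(1+|z|)^6\dd s$. Since $\|z(s)\|_p\lesssim\sqrt p$, Minkowski's inequality and \eqref{MP} give
\[
\|Y-\E Y\|_p\lesssim p^2\Lambda(\ln\lambda/\lambda)^{1/2}\qquad(p\ge2).
\]
As $\gamma<1/2$, the claim follows from (P1).
\end{proof}

Fix $\psi\in C_0^\infty(\C)$ with $0\le\psi\le1$, equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge3$.

\begin{Le}\label{Lzero}
There is a $K$-typical subevent of $\Omega_K^0$ on which, for all $\lambda\ge K$, $\theta\in\Sp$, $0\le\tau\le\lambda/2$ and $\lambda^{-\gamma/2}\le t\le1$,
\begin{align}
\Big|\frac2\lambda\int_\lambda^{3\lambda/2}z(s)\overline{z(s+\tau)}\dd s-\hat h(2\tau\theta)\Big|&\lesssim\lambda^{-\gamma}+\frac\tau\lambda,\label{z1}\\
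\frac1\lambda\int_\lambda^{2\lambda}|z(s)|^4\dd s&\lesssim H+\lambda^{-\gamma},\label{z2}\\
\frac H\lambda\int_\lambda^{2\lambda}\psi(z(s)/t)\dd s&\lesssim t.\label{z3}
\end{align}
\end{Le}

\begin{proof}
First fix the parameters. We apply Lemma \ref{Lconc} to $y_1\overline{y_2}$ and $|y_1|^4$ with $\Lambda\lesssim1$, and to $\psi(y_1/t)$ with $\Lambda\lesssim1/t$. In the last case $\Lambda\lambda^{-\gamma}\lesssim t$. It remains to bound the expectations.

For \eqref{z1} we use \eqref{zcov}. Put $v=\E|z(s)|^2=H+O(1/\lambda)$. Then $\E|z(s)|^4\lesssim v^2\lesssim H+1/\lambda$, which gives \eqref{z2}. One of $\Re z(s)$ and $\Im z(s)$ has variance at least $v/2$, so $\sqrt v\,\mathbb P(|z(s)|\le3t)\lesssim t$. Hence
\[
H\,\E\psi(z(s)/t)\le(v+C/\lambda)\,\mathbb P(|z(s)|\le3t)\lesssim t\sqrt v+1/\lambda\lesssim t,
\]
which gives \eqref{z3}. Thus, for fixed parameters, the three bounds hold on a $\lambda$-typical event.

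By \eqref{Lip}, on $\Omega_K^0$ the left sides are Lipschitz in $(\lambda,\theta,\tau,t)$ with constants $\lambda^{O(1)}$. So for $\lambda\in[k,k+1]$ they are within $1/k$ of their values at the points of a fixed net of cardinality $k^{O(1)}$. We conclude by applying (P2) to these nets.
\end{proof}

\subsection{The higher order terms of the Born series}

We now show that multiple scattering is negligible at every large frequency and in every direction.

\begin{Le}\label{LBorn}
There is a $K$-typical subevent of $\Omega_K^0$ on which
\[
|f(k,\theta)-z(k,\theta)|\lesssim k^{-\gamma}\qquad\text{for all }k\ge K,\ \theta\in\Sp.
\]
\end{Le}

\begin{proof}
By \eqref{Lip} and the net argument just used, it suffices to prove the bound for fixed $(k,\theta)$, on the intersection of $\Omega_K^0$ with a $k$-typical event. Write $e=e_{k\theta}$, $F_j=F_j(k,k\theta)$ and $n_\pm=\la\xi\pm k\theta\ra$. Note that
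\begin{equation}\label{npm}
\max\{n_+,n_-\}\ge\max\{k,|\xi|\},\qquad\E|\widehat{Ve}(\xi)|^2\lesssim n_-^{-\mu}.
\end{equation}
By \eqref{munu} we can fix $\delta\in(0,1/4)$ with $\mu/2+\nu-3\delta\ge m/2+\gamma$.

\emph{The mean of $F_1$.} The term $F_1=\la Ve,G_k(Ve)\ra$ is a continuous quadratic form on $\mathcal H$, and
\[
\E F_1=(2\pi)^{-d}\int g_k(\xi)\,\mathcal K(\xi-k\theta,\xi+k\theta)\dd\xi.
\]
By \eqref{cov2}, \eqref{npm}, Lemma \ref{Lfree} and \eqref{wint},
\[
|\E F_1|\lesssim\frac1k\int\frac{(k+|\xi|)^{-m}}{w_k(\xi)}\dd\xi\lesssim k^{-1-m+m_0}J_k=k^{d-3-m}\ln k\lesssim k^{-m/2-\gamma}.
\]
The last step uses $m/2+3-d>2-d/2\ge1/2>\gamma$.

\emph{The fluctuation of $F_1$.} Since $g_k$ is even, $\mathrm dF_1(V)V'=2\la V',e\,G_k(Ve)\ra$. By \eqref{var}, the variance of this variable given $V$ is at most $C\int n_+^{-\mu}w_k^{-2}|\widehat{Ve}|^2\dd\xi$. Hence \eqref{MP}, Minkowski's inequality and \eqref{npm} yield
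\[
\|F_1-\E F_1\|_p^2\lesssim p^2\int\frac{n_+^{-\mu}n_-^{-\mu}}{w_k^2}\dd\xi\lesssim p^2k^{-\mu-1}\int\frac{n_+^{-m_0}+n_-^{-m_0}}{w_k}\dd\xi\lesssim p^2k^{-\mu-1}J_k.
\]
As $\nu<1$, (P1) shows that $|F_1-\E F_1|\lesssim k^{\delta-\mu/2-\nu}$ on a $k$-typical event.

\emph{The terms with $j\ge2$.} Put $\rho=n_-^a$, so that $\rho(-\xi)=n_+^a$. Write $G_k=A_kQA_k$ as before. Then
\[
F_j=\la A_kVe,\,Q(\mathcal B_kQ)^{j-1}A_kVe\ra.
\]
By density, $\rho\mathcal B_k=\mathcal B_{k,\rho}\rho$ on $\rho^{-1}L^2$. Also $\rho$ commutes with $Q$, and its transpose for the bilinear pairing is $n_+^a$. Therefore
\begin{equation}\label{Fj}
|F_j|\le C_0\big(C_0\|\mathcal B_{k,\rho}\|\big)^{j-1}\,\|n_+^{-a}A_kVe\|\,\|n_-^aA_kVe\|.
\end{equation}
We have $\mu=2a+m_0$ and $n_+n_-\ge k$. So \eqref{npm}, Minkowski's inequality and \eqref{wint} give
\begin{align*}
\big\|\,\|n_-^aA_kVe\|\,\big\|_p^2&\lesssim p\int\frac{n_-^{-m_0}}{w_k}\dd\xi\lesssim pJ_k,\\
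\big\|\,\|n_+^{-a}A_kVe\|\,\big\|_p^2&\lesssim p\int\frac{(n_+n_-)^{-2a}n_-^{-m_0}}{w_k}\dd\xi\lesssim pk^{-2a}J_k.
\end{align*}
By (P1) and Lemma \ref{Lop}, on a $k$-typical event
\[
\|n_+^{-a}A_kVe\|\,\|n_-^aA_kVe\|\lesssim k^{2\delta-a-\nu},\qquad\|\mathcal B_{k,\rho}\|\lesssim k^{\delta-(1+\nu)/2}.
\]
For $k\ge K_*$ we can sum \eqref{Fj}. Since $a=(\mu-d+2-\nu)/2$ and $d\le3$, we obtain
\[
\sum_{j\ge2}|F_j|\lesssim k^{3\delta-a-\nu-(1+\nu)/2}=k^{3\delta-\mu/2-\nu+(d-3)/2}\le k^{-m/2-\gamma}.
\]
The three estimates give $|F-F_0|\lesssim k^{-m/2-\gamma}$, as required.
\end{proof}

We collect what the proof of the main theorem needs. The first inequality below is also a reconstruction formula for $h$ with a uniform error bound.

\begin{Prop}\label{good}
There are events $\Omega_K(V)\subset\Omega_K^0$, increasing in $K\ge K_*$ and of probability at least $1-e^{-K^\kappa}$, on which the following holds. For all $\lambda\ge K$, $\theta\in\Sp$, $0\le\tau\le\lambda/2$ and $\lambda^{-\gamma/2}\le t\le1$,
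\begin{align}
\Big|\frac2\lambda\int_\lambda^{3\lambda/2}f(s)\overline{f(s+\tau)}\dd s-\hat h(2\tau\theta)\Big|&\lesssim\lambda^{-\gamma}+\frac\tau\lambda,\label{f1}\\
\frac1\lambda\int_\lambda^{2\lambda}|f(s)|^4\dd s&\lesssim H+\lambda^{-\gamma}\lesssim1,\label{f2}\\
\frac H\lambda\big|\{s\in[\lambda,2\lambda]:|f(s)|<t\}\big|&\lesssim t.\label{f3}
\end{align}
\end{Prop}

\begin{proof}
Work on the intersection of the events of Lemmas \ref{Lzero} and \ref{LBorn}. There $|f-z|\le C\lambda^{-\gamma}$ on $[\lambda,2\lambda]$. So \eqref{z2} implies \eqref{f2}, and then \eqref{z1} and the Cauchy--Schwarz inequality imply \eqref{f1}. For large $K_*$ we have $C\lambda^{-\gamma}\le t$. Thus $|f(s)|<t$ forces $\psi(z(s)/t)=1$, and \eqref{z3} implies \eqref{f3}.

Define $\Omega_K(V)$ as the subset of $\Omega_K^0$ where \eqref{f1}--\eqref{f3} hold with the constants just obtained. These events increase with $K$ and are $K$-typical. The stated probability follows after decreasing $\kappa$ and increasing $K_*$.
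\end{proof}

\subsection{Proof of the stability estimate}

The rest of the argument is deterministic. Fix $\omega_j\in\Omega_K(V_j)$ with $\mathcal E_K\le\varepsilon<1$, and let $f_1,f_2$ be the normalized data. Put $\tilde h=h_1-h_2$ and
\begin{gather*}
P(s,s')=f_1(s)\overline{f_1(s')}-f_2(s)\overline{f_2(s')},\\
E(\theta,\sigma)^2=\frac1K\int_K^{2K}|P(s,s+\sigma)|^2\dd s.
\end{gather*}
Since $|P(s,s+\sigma)|\lesssim s^m|U(s,\theta,\sigma)|$ for $0<\sigma<1/2$, we have
\begin{equation}\label{data}
\int_\Sp E(\theta,\sigma)^2\dd\theta\lesssim\varepsilon^2\qquad(0\le\sigma<1/2),
\end{equation}
where the case $\sigma=0$ follows by continuity. The next lemma passes from these small lags to large ones.

\begin{Le}\label{Lchain}
Let $K^{-\gamma/2}\le t\le1$ and $1\le T\le K/2$. Then
\[
\int_\Sp\big|\widehat{\tilde h}(2\tau\theta)\big|^2\dd\theta\lesssim T(t+\varepsilon t^{-2})\qquad\text{for }0<\tau\le T.
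\]
\end{Le}

\begin{proof}
Fix $\theta$. Let $n=\lfloor2T\rfloor+1$ and $\sigma=\tau/n<1/2$. For $s\in[K,3K/2]$ put $s_i=s+i\sigma\in[K,2K]$, $0\le i\le n$. Let $\Av$ denote the average over these $s$. By \eqref{f1},
\begin{equation}\label{c1}
\big|\widehat{\tilde h}(2\tau\theta)\big|\lesssim\Av|P(s_0,s_n)|+K^{-\gamma}+T/K.
\end{equation}

Write $f_j(s_i)=|f_j(s_i)|\alpha_{j,i}$ with $|\alpha_{j,i}|=1$, and set
\[
\Theta=|\alpha_{1,0}\overline{\alpha_{1,n}}-\alpha_{2,0}\overline{\alpha_{2,n}}|\le2.
\]
Since $\alpha_{j,0}\overline{\alpha_{j,n}}=\prod_{i<n}\alpha_{j,i}\overline{\alpha_{j,i+1}}$, we have
\[
\Theta\le\sum_{i<n}|\alpha_{1,i}\overline{\alpha_{1,i+1}}-\alpha_{2,i}\overline{\alpha_{2,i+1}}|.
\]
If $x=|x|\alpha$ and $y=|y|\alpha'$ with $|\alpha|=|\alpha'|=1$, then $|x||\alpha-\alpha'|\le2|x-y|$. We use this in each term when all $|f_1(s_i)|\ge t$, and we use $\Theta\le2$ otherwise. This gives
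\[
\Theta\le2t^{-2}\sum_{i<n}|P(s_i,s_{i+1})|+2\sum_{i\le n}\mathbf 1_{\{|f_1(s_i)|<t\}}.
\]
With $H_1=\int h_1\lesssim1$, inequality \eqref{f3} now yields
\begin{equation}\label{c2}
H_1\Av\Theta^2\le2H_1\Av\Theta\lesssim T\big(t^{-2}E(\theta,\sigma)+t\big).
\end{equation}

Next, $\big||f_1(s)|-|f_2(s)|\big|\le|P(s,s)|^{1/2}$. Separating moduli and phases, we get
\[
|P(s_0,s_n)|\le|f_1(s_0)f_1(s_n)|\,\Theta+|f_1(s_n)||P(s_0,s_0)|^{1/2}+|f_2(s_0)||P(s_n,s_n)|^{1/2}.
\]
By the Cauchy--Schwarz inequality, \eqref{f2} and \eqref{c2},
\begin{align*}
\big(\Av|P(s_0,s_n)|\big)^2&\lesssim(H_1+K^{-\gamma})\Av\Theta^2+E(\theta,0)\\
&\lesssim T\big(t^{-2}E(\theta,\sigma)+t\big)+K^{-\gamma}+E(\theta,0).
\end{align*}
Insert this into the square of \eqref{c1} and integrate over $\theta$, using \eqref{data}. Since $K^{-\gamma}+T^2/K^2\lesssim Tt$, the lemma follows.
\end{proof}

When $\varepsilon$ is very small, we move to higher frequencies by analytic continuation. Let $I_K=[K,K+1/2]$.

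\begin{Le}\label{Lcont}
Let $\phi$ be holomorphic in $\Pi_K$ with $|\phi|\le1$, and let $|\phi|\le\delta\le1$ on $I_K$. Then $|\phi(s)|\le\delta^{c/s^3}$ for all real $s\ge K$, where $c>0$ is absolute.
\end{Le}

\begin{proof}
Translate the corner of $\Pi_K$ to the origin. Then $\Pi_K$ becomes the first quadrant, $I_K$ becomes the slit $[1,3/2]+i$, and $s$ becomes $x+i$ with $1\le x\le s$. Let $\mathfrak m$ be the harmonic measure of the slit, extended by $1$ on the slit. The two-constants theorem \cite{Ran} gives $|\phi|\le\delta^{\mathfrak m}$.

Put $k_0=5/4+i$. On the disc $|k-k_0|\le1/2$, the function $\mathfrak m$ is bounded below by a positive absolute constant. The Green function of the quadrant with pole $k_0$ is
\[
\mathfrak g(k)=\frac12\ln\Big(1+\frac{4\,\Im(k^2)\,\Im(k_0^2)}{|k^2-k_0^2|^2}\Big).
\]
It is bounded on the boundary of the disc and vanishes on the axes and at infinity. By the maximum principle, $\mathfrak m\ge c\,\mathfrak g$ outside the disc. Since $\mathfrak g(x+i)\gtrsim x^{-3}$ for $x\ge1$, the claim follows.
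\end{proof}

\begin{Le}\label{Lphase}
Suppose $\lambda:=|\ln\varepsilon|^{1/4}\ge K$. For each $\theta$ there is $\alpha\in\C$ with $|\alpha|=1$ such that $|f_1(s)-\alpha f_2(s)|\lesssim\lambda^{-1}$ for $s\in[\lambda,2\lambda]$.
\end{Le}

\begin{proof}
By \eqref{data} and the identity $P(s',s)=\overline{P(s,s')}$, the integral of $|P|^2$ over $I_K\times I_K\times\Sp$ is $O(K\varepsilon^2)$. By \eqref{Lip}, the maximum $p_*$ of $|P|$ on this set and the Lipschitz constant of $P$ are both at most some $L_K=K^{O(1)}$. The set has dimension at most $4$. So $|P|\ge p_*/2$ on a subset of measure at least $c(p_*/L_K)^4$, and $p_*^6\lesssim L_K^4K\varepsilon^2$. Since $\varepsilon\le e^{-K^4}$ and $K\ge K_*$, this gives $p_*\le\varepsilon^{1/4}$.

Fix $\theta$, and put $\delta=\varepsilon^{1/8}$, so that $|P|\le\delta^2$ on $I_K\times I_K$. We claim that for some unimodular $\alpha$,
\begin{equation}\label{ph}
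|f_1-\alpha f_2|\le5\delta\qquad\text{on }I_K.
\end{equation}
Let $y_1=|f_1(s')|$ be the maximum of $|f_1|$ on $I_K$, and let $y_2=|f_2(s')|$. Then $|f_2|^2\le y_1^2+\delta^2$ on $I_K$. If $y_1\le2\delta$, then \eqref{ph} holds with $\alpha=1$. Otherwise $|f_2|\le2y_1$ on $I_K$ and $|y_1-y_2|\le\delta^2/y_1$. Choose $\alpha$ with $\overline{f_2(s')}f_1(s')=\alpha y_1y_2$. Then
\[
P(s,s')f_1(s')/y_1=y_1f_1(s)-\alpha y_2f_2(s).
\]
Hence $y_1|f_1-\alpha f_2|\le\delta^2+|y_1-y_2||f_2|\le3\delta^2$ on $I_K$, and \eqref{ph} follows.

Let $F^{(j)}$ be the function of Theorem \ref{direct} for $V_j(\omega_j)$. By \eqref{Fbound},
\[
\phi(k)=k^{-2}e^{iLk}\big(F^{(1)}(k,k\theta)-\alpha F^{(2)}(k,k\theta)\big)
\]
is holomorphic in $\Pi_K$ and bounded there by a constant $C$. By \eqref{ph}, $|\phi|\lesssim\varepsilon^{1/8}=e^{-\lambda^4/8}$ on $I_K$. Lemma \ref{Lcont} gives $|\phi|\lesssim e^{-c\lambda}$ on $[\lambda,2\lambda]$. On that interval, therefore, $|f_1-\alpha f_2|\lesssim\lambda^{m/2+2}e^{-c\lambda}\lesssim\lambda^{-1}$.
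\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the events of Proposition \ref{good}. Unique solvability is part of Theorem \ref{direct}. Given $t\in(0,1]$, put $T=t^{-1/(2r+d+1)}\ge1$. Suppose that
\begin{equation}\label{goal}
\int_\Sp\big|\widehat{\tilde h}(2\tau\theta)\big|^2\dd\theta\lesssim Tt\qquad\text{for }0<\tau\le T.
\end{equation}
Split the Plancherel integral at $|\xi|=2T$ and use $\|\tilde h\|_{H^r}\le2M$. This gives
\[
\|\tilde h\|^2\lesssim T^{d+1}t+T^{-2r}=2t^{2\beta}.
\]
It remains to verify \eqref{goal} with a suitable $t$.

\textbf{Case 1:} $|\ln\varepsilon|\le K^4$. Take $t=\varepsilon^{1/3}+K^{-\gamma/2}$. If $t>1$, then \eqref{stab} follows from $\|\tilde h\|\le2M$. Otherwise $T\le K^{\gamma/2}\le K/2$ and $\varepsilon t^{-2}\le t$, so Lemma \ref{Lchain} gives \eqref{goal}. Since $K+|\ln\varepsilon|^{1/4}\le2K$, we obtain \eqref{stab}.

\textbf{Case 2:} $|\ln\varepsilon|>K^4$. Take $\lambda=|\ln\varepsilon|^{1/4}$ and $t=\lambda^{-\gamma/2}$, so that $T\le\lambda/2$. The average in \eqref{f1} does not change when $f_2$ is replaced by $\alpha f_2$ with $|\alpha|=1$. By Lemma \ref{Lphase} and \eqref{f2}, the averages for $f_1$ and $f_2$ differ by $O(1/\lambda)$. Thus \eqref{f1} gives
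\[
\big|\widehat{\tilde h}(2\tau\theta)\big|\lesssim\lambda^{-\gamma}+T/\lambda\qquad(0<\tau\le T),
\]
which implies \eqref{goal}. Since $K+|\ln\varepsilon|^{1/4}\le2\lambda$, we again obtain \eqref{stab}.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $\Lambda=K+|\ln\varepsilon|$. We show that there are more well separated strengths than distinguishable data.

\emph{Counting the data.} Let $\Sigma=\{(s,s\theta):K\le s\le2K+1,\ \theta\in\Sp\}$. Cover $\Sigma$ by $O(K^d)$ polydiscs in $\C^{1+d}$ of radius $1/4$ with centers in $\Sigma$. On $\Omega_K(V)$, the function $F$ is holomorphic and $O(K^2)$ on the concentric polydiscs of radius $1/2$. Rescale these to the unit polydisc. The Taylor coefficients of $F$ are then $O(K^2)$, and we need $F$ only where all coordinates have modulus at most $1/2$.

Let $\delta=c_1\varepsilon K^{-m-2}$ with a small constant $c_1>0$, and let $n=\lceil\log_2(K^2/\delta)\rceil\lesssim\Lambda$. The monomials having some exponent at least $n$ contribute $O(\delta)$. Round each of the remaining $O(K^dn^{d+1})$ coefficients to the lattice $\delta(\mathbb Z+i\mathbb Z)$. This sorts all realizations in all the sets $\Omega_K(V)$ into at most
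\[
(CK^2/\delta)^{CK^dn^{d+1}}\le\exp(C\Lambda^{2d+2})
\]
classes. Two realizations in the same class satisfy $|F^{(1)}-F^{(2)}|\lesssim\delta$ on $\Sigma$. Hence $\mathcal E_K\lesssim K^{m+2}\delta$, and $\mathcal E_K\le\varepsilon$ if $c_1$ is small enough.

\emph{A family of fields.} Fix a closed cube $\mathcal Q\subset D$, a real $\phi_0\in C_0^\infty(D)$ equal to $1$ on $\mathcal Q$, and a nonzero $\phi\in C_0^\infty((0,1)^d)$ with $\phi\ge0$. Fix an integer $l>\max\{r,m+2+d/2\}$. For large $N$, the set $\mathcal I$ of $i\in\mathbb Z^d$ with $N^{-1}(i+[0,1]^d)\subset\mathcal Q$ has at least $cN^d$ elements. Let $W$ be a white noise. For $S\subset\mathcal I$ put
\[
\phi_S(x)=\phi_0(x)+N^{-l}\sum_{i\in S}\phi(Nx-i),\qquad V_S=c_0\,\phi_S\,(1-\Delta)^{-m/4}W.
\]
The field $V_S$ is microlocally isotropic of order $-m$, with strength $h_S=c_0^2\phi_S^2$ and symbol
\[
c_{V_S}(x,\xi)=c_0^2(2\pi)^{-d}\phi_S(x)\int e^{ix\cdot\eta}\la\xi+\eta\ra^{-m}\hat\phi_S(\eta)\dd\eta.
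\]
The functions $\phi_S$ are bounded in $C^l$, so $\int\la\eta\ra^{m+2}|\hat\phi_S|\dd\eta\lesssim1$. Moreover,
\[
\la\xi+\eta\ra^{-m}\lesssim\la\xi\ra^{-m}\la\eta\ra^m,\qquad|\la\xi+\eta\ra^{-m}-\la\xi\ra^{-m}|\lesssim\la\xi\ra^{-m-1}\la\eta\ra^{m+2}.
\]
Therefore $V_S\in\mathcal V$ for a small $c_0>0$ independent of $N$ and $S$. Since $\phi_S\ge1$ on $\mathcal Q$, we have $\|h_S-h_{S'}\|\gtrsim N^{-l-d/2}$ for $S\ne S'$.

\emph{Conclusion.} Since $\mathbb P(\Omega_K(V_S))>1/2$, we can pick $\omega_S\in E(V_S)\cap\Omega_K(V_S)$ for every $S$. Take $N=\lceil C_1\Lambda^3\rceil$ with $C_1$ large. As $3d\ge2d+2$, the number $2^{|\mathcal I|}$ of subsets exceeds the number of classes. So there are $S\ne S'$ such that $V_S(\omega_S)$ and $V_{S'}(\omega_{S'})$ lie in the same class. This proves the theorem with $b=3(l+d/2)$.
\end{proof}

\section{Conclusion}

We have proved a H\"older--logarithmic estimate for the strength of a microlocally isotropic potential from the backscattering data of one realization. It holds in two and three dimensions, for every order at which the $H^1$ formulation is available, and outside an event of stretched exponential probability. The remainder is optimal up to its exponent. Two questions remain. One is to find the best exponents. The other is the range $0\le m\le d-2$, which includes white noise and calls for a different formulation of the direct problem.

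\end{document}
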